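# Nonassociative Takai duality by moving one bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Takai duality theorem of Bouwknegt, Hannabuss and Mathai for twisted actions with a 3-cocycle obstruction. After a Fourier transform, their isomorphism sends an element to its matrix of left multiplication. The twisted product and the double dual action are then two instances of the rule $p(qr)=\phi\cdot(pq)r$. The pentagon identity is never used. We also supply the density and norm arguments, and correct an inverted phase in the original formula for the action.

## 1. Previous results and what is new

Takai [8] proved that $(B\rtimes G)\rtimes\widehat G\cong B\otimes\mathcal K(L^2G)$ for an action of a locally compact abelian group $G$ on a C\*-algebra $B$. Quigg [7] extended this duality to twisted actions.

If the twisting satisfies the cocycle identity only up to a scalar $\phi(x,y,z)$, the crossed product is nonassociative. Bouwknegt, Hannabuss and Mathai proved that
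$$(B\rtimes_{\beta,v}G)\rtimes\widehat G\;\cong\;B\otimes\mathcal K_{\bar\phi}(L^2G)$$
for twisted induced algebras in [3, Theorem 9.2]. I know of two proofs for general $B$.

* The original proof, [4, Theorem 7.1], is stated for tricharacters $\phi$ and also determines the double dual action. It makes two successive substitutions and pushes both the product and the action through each. This takes two long calculations with $\beta$ and $v$, and three applications of the pentagon identity.
* Hannabuss and Mathai [5, Theorem 4.3] give a shorter calculation with one substitution, for antisymmetric tricharacters on abelian Lie groups, and allow a further scalar twist. It yields the product formula. They compute the double dual action only for untwisted crossed products.

Both are formal calculations. Function spaces and norms are not discussed in the first proof, and the second refers to the classical case for the analytic details.

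**What is new.** We identify the map of [4] as a matrix of left multiplication, so that no substitution has to be expanded. The product formula becomes the single line (9), and the action formula becomes lines (10) and (11). The deformed cocycle identity is used once, and $\phi$ need not be a tricharacter.

Section 3 is the complete replacement for the proof in [4]. Section 4 adds adjoints and norms. Section 5 justifies the phase correction and shows that the statement about completions needs its qualification.

**Credit.** The map $F\mapsto k_F$ is from [4], and the Fourier step is classical. Rule (R) below defines the graded quasialgebras of Albuquerque and Majid [2], whose Section 7 develops representations by twisted matrices. Meyer and Pennig [6] describe such twisted actions by nonassociative Fell bundles. Abadie [1] uses bundle-valued kernels for associative Takai duality. We use these viewpoints, but no theorem from these papers.

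## 2. Statement

Let $G$ be a second countable locally compact abelian group with identity $e$, and give $\widehat G$ the dual Haar measure. Let $B\ne0$ be a C\*-algebra with multiplier algebra $M$.

A *twisted action with obstruction* $\phi:G^3\to\mathbb T$ consists of automorphisms $\beta_x$ of $B$ (extended to $M$) and unitaries $v(x,y)\in M$ such that $\beta_e=\mathrm{id}$, $v(e,x)=v(x,e)=1$, and
$$\beta_x\beta_y=\operatorname{Ad}v(x,y)\circ\beta_{xy},\tag{1}$$
$$\beta_x(v(y,z))\,v(x,yz)=\phi(x,y,z)\,v(x,y)\,v(xy,z).\tag{2}$$
This is the convention of [3, (3.1)] and of the proof of [4, Theorem 7.1]. The normalization forces $\phi=1$ whenever an argument is $e$.

We assume that $\beta$ is pointwise norm continuous and $v$ is strictly continuous. If $B$ is separable, "continuous" may be replaced by "Borel". All $L^p$ spaces are Bochner spaces, and identities of kernels hold almost everywhere.

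**The double crossed product.** The twisted convolution on $L^1(G,B)$ is
$$(f*g)(x)=\int f(y)\,\beta_y(g(y^{-1}x))\,v(y,y^{-1}x)\,dy,$$
and $\eta\in\widehat G$ acts by pointwise multiplication. So, before completion, the double crossed product is $\mathcal A=L^1(G\times\widehat G,B)$ with product
$$(F*F')(x,\xi)=\iint\eta(y^{-1}x)\,F(y,\eta)\,\beta_y\big(F'(y^{-1}x,\eta^{-1}\xi)\big)\,v(y,y^{-1}x)\,dy\,d\eta.\tag{3}$$
The double dual action is $(\delta_yF)(x,\xi)=\xi(y)F(x,\xi)$.

**The twisted kernels.** Before completion, $B\otimes\mathcal K_{\bar\phi}(L^2G)$ is $\mathcal S=L^2(G\times G,B)$ with product
$$(k\star l)(w,z)=\int k(w,s)\,l(s,z)\,\bar\phi(ws^{-1},sz^{-1},z)\,ds.$$
By Cauchy–Schwarz, $\|k\star l\|_2\le\|k\|_2\|l\|_2$. Define
$$V_y(z)=\phi(y,z^{-1},z)\,\phi(yz^{-1},zy^{-1},y)\,v(y,z^{-1}),\tag{4}$$
$$(\theta_yk)(w,z)=\bar\phi(wz^{-1},z,y)\;V_y(wy)^*\,\beta_y\big(k(wy,zy)\big)\,V_y(zy).\tag{5}$$

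**The map.** For $F\in\mathcal A$ put $\widehat F(x,z)=\int F(x,\xi)\xi(z)\,d\xi$ and
$$k_F(w,z)=\phi(w^{-1},wz^{-1},z)\;\beta_{w^{-1}}\big(\widehat F(wz^{-1},z)\big)\,v(w^{-1},wz^{-1}).\tag{6}$$
Let $\mathcal A_0=\{F\in\mathcal A:\|\widehat F\|_2<\infty\}$.

**Theorem 1 (duality).** *For $F,F'\in\mathcal A$ and $y\in G$,*
$$k_{F*F'}=k_F\star k_{F'},\qquad k_{\delta_yF}=\theta_yk_F.$$
*The map $F\mapsto k_F$ is injective. It is an equivariant isomorphism of the dense subalgebra $\mathcal A_0\subset\mathcal A$ onto a dense subalgebra of $\mathcal S$. It extends to an equivariant algebra isomorphism from the completion of $\mathcal A_0$ in the norm $\|\widehat F\|_2$ onto $\mathcal S$.*

Theorem 2 below shows that this map also preserves adjoints and is isometric for the operator norms used in [3] and [4].

## 3. Proof of Theorem 1

### The rule

Let $E_x$ be the space of symbols $au_x$ with $a\in M$, normed as a copy of $M$. Multiply symbols by
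$$(au_x)(bu_y)=a\,\beta_x(b)\,v(x,y)\,u_{xy}.$$
Identify $E_e$ with $M$, so that $u_xb=\beta_x(b)u_x$.

Take $p=au_x$, $q=bu_y$, $r=cu_z$, and put $m=a\,\beta_x(b)\,\beta_x\beta_y(c)$. By the definition and (1),
$$p(qr)=m\,\beta_x(v(y,z))\,v(x,yz)\,u_{xyz},\qquad (pq)r=m\,v(x,y)\,v(xy,z)\,u_{xyz}.$$
So (2) says exactly that
$$p(qr)=\phi(x,y,z)\,(pq)r\qquad(p\in E_x,\ q\in E_y,\ r\in E_z).\tag{R}$$
In particular, brackets move freely when one of the three factors lies in $M$.

### The matrix of left multiplication

Put $t_z=u_z\,v(z^{-1},z)^*$, so that $u_{z^{-1}}t_z=1$. Every $r\in E_z$ equals $t_zm$ for exactly one $m\in M$, namely $m=u_{z^{-1}}r$. For $p\in E_{wz^{-1}}$ we may therefore define $[p]_{w,z}\in M$ by
$$p\,t_z=t_w\,[p]_{w,z}.$$
For $p=au_{wz^{-1}}$, rule (R) gives
$$[p]_{w,z}=u_{w^{-1}}(p\,t_z)=\phi(w^{-1},wz^{-1},z)\,\beta_{w^{-1}}(a)\,v(w^{-1},wz^{-1}).$$
Hence (6) reads
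$$k_F(w,z)=[P_F(w,z)]_{w,z},\qquad\text{where }P_F(w,z)=\widehat F(wz^{-1},z)\,u_{wz^{-1}}.\tag{7}$$

### The Fourier step

The convolution theorem on $\widehat G$, applied to (3), gives
$$\widehat{F*F'}(x,z)=\int\widehat F(y,y^{-1}xz)\,\beta_y\big(\widehat{F'}(y^{-1}x,z)\big)\,v(y,y^{-1}x)\,dy.$$
Since $F$ and $F'$ are integrable, Fubini's theorem applies here for almost every $x$ and every $z$. Also $\widehat{\delta_yF}(x,z)=\widehat F(x,zy)$. Putting $w=xz$, and $s=y^{-1}w$ in the integral, we obtain
$$P_{F*F'}(w,z)=\int P_F(w,s)\,P_{F'}(s,z)\,ds,\qquad P_{\delta_yF}(w,z)=P_F(wy,zy).\tag{8}$$

### The product: apply (R) to $p,\ q,\ t_z$

For $p\in E_{ws^{-1}}$ and $q\in E_{sz^{-1}}$,
$$(pq)\,t_z=\bar\phi(ws^{-1},sz^{-1},z)\;p(q\,t_z)=\bar\phi(ws^{-1},sz^{-1},z)\;t_w\,[p]_{w,s}[q]_{s,z}.\tag{9}$$
This identifies $[pq]_{w,z}$. Applying the linear isometry $[\,\cdot\,]_{w,z}$ to the integral in (8) now gives $k_{F*F'}=k_F\star k_{F'}$.

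### The action: apply (R) to $p,\ t_z,\ u_y$

Fix $y$, and define $c_z\in M$ by $t_zu_y=t_{zy}c_z$. For $p\in E_{wz^{-1}}$,
$$t_{wy}\,c_w\,\beta_y^{-1}([p]_{w,z})=(p\,t_z)u_y=\bar\phi(wz^{-1},z,y)\,p(t_zu_y)=\bar\phi(wz^{-1},z,y)\,t_{wy}\,[p]_{wy,zy}\,c_z.\tag{10}$$
To evaluate $c_z$, write $h=(zy)^{-1}$. Then $c_z=u_h(t_zu_y)$, and (R) gives
$$u_yc_z=\phi(y,h,zy)\,v(y,h)\,u_{z^{-1}}(t_zu_y)=\phi(y,h,zy)\,\phi(z^{-1},z,y)\,v(y,h)\,u_y.\tag{11}$$
Thus $\beta_y(c_z)$ is the unitary $V_y(zy)$. Cancel $t_{wy}$ in (10) and apply $\beta_y$ to get
$$[p]_{w,z}=\bar\phi(wz^{-1},z,y)\,V_y(wy)^*\,\beta_y([p]_{wy,zy})\,V_y(zy).$$
Take $p=P_F(wy,zy)$. By (7) and (8), this is $k_{\delta_yF}=\theta_yk_F$.

### Injectivity and density

Formula (6) obtains $k_F$ from $\widehat F$ by a measure-preserving change of variables, followed at each point by a surjective isometry of $B$. These isometries and their inverses preserve measurability, since $\beta_x^{-1}=\operatorname{Ad}v(x^{-1},x)^*\circ\beta_{x^{-1}}$. The same formula therefore defines a surjective isometry of $L^2(G\times G,B)$. In particular, $\mathcal A_0=\{F:k_F\in\mathcal S\}$, which is a $\delta$-invariant subalgebra by what we have proved.

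The map $F\mapsto k_F$ is injective because the Fourier transform is. The algebraic tensor product $C_c(G)\odot C_c(\widehat G)\odot B$ is dense in $\mathcal A$. By the scalar Plancherel theorem, it lies in $\mathcal A_0$ and its Fourier transforms are dense in $L^2(G\times G,B)$. So the image of $\mathcal A_0$ is dense in $\mathcal S$.

The last assertion follows because $\|k_F\|_2=\|\widehat F\|_2$ and both $\star$ and $\theta_y$ are $L^2$-continuous. ∎

## 4. Adjoints and operator norms

The adjoints on the two sides are
$$F^*(x,\xi)=\xi(x)\,v(x,x^{-1})^*\,\beta_x\big(F(x^{-1},\xi^{-1})\big)^*,\qquad k^*(w,z)=\phi(wz^{-1},zw^{-1},w)\,k(z,w)^*.$$
The first combines the adjoint of [3, §3] with the usual crossed product formula. The second is the ordinary adjoint when $\phi$ is an alternating tricharacter.

Two operator norms occur in the literature: the norm of the action on $L^2(G)$ [4, Appendix B], and the norm of left multiplication [3, §5]. We treat both. Represent $B$ faithfully and nondegenerately on a Hilbert space $H$, and let $\operatorname{Op}(k)$ be the integral operator on $\mathcal H=L^2(G,H)$ with kernel $k$.

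For $k\in\mathcal S$, put $\|k\|_{\rm op}=\|\operatorname{Op}(k)\|$. Let $\|k\|_{\rm reg}$ be the norm of $\Psi\mapsto k\star\Psi$ on $L^2(G\times G,H)$. Both are at most $\|k\|_2$. The closure of $\operatorname{Op}(\mathcal S)$ is $B\otimes\mathcal K(L^2G)$, by density of the span of elementary tensors.

For $f\in L^1(G,B)$, let $\lambda(f)$ be the integral operator with kernel $\beta_w^{-1}\big(f(wz^{-1})v(wz^{-1},z)\big)$. This is the usual regular representation: left convolution by $f$ on sections written as $z\mapsto u_z\psi(z)$. Let $m_\eta$ be multiplication by $\eta$ on $\mathcal H$. For $F\in\mathcal A$, define
$$\pi(F)=\int\lambda(F(\cdot,\eta))\,m_\eta\,d\eta,\qquad(\Lambda(F)\Psi)(\xi)=\int\lambda(F(\cdot,\eta))\,m_\eta\,\Psi(\eta^{-1}\xi)\,d\eta$$
on $\mathcal H$ and $L^2(\widehat G,\mathcal H)$ respectively, the first as a strong integral. Thus $\Lambda(F)$ is left multiplication for the product (3). Put $\|F\|_{\rm op}=\|\pi(F)\|$ and $\|F\|_{\rm reg}=\|\Lambda(F)\|$. Both are at most $\|F\|_1$.

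**Theorem 2.** *For $F\in\mathcal A_0$,*
$$k_{F^*}=(k_F)^*,\qquad\|k_F\|_{\rm op}=\|F\|_{\rm op},\qquad\|k_F\|_{\rm reg}=\|F\|_{\rm reg}.$$
*For either norm, $F\mapsto k_F$ extends to a surjective isometry between the completions of $\mathcal A$ and $\mathcal S$:*
$$(B\rtimes_{\beta,v}G)\rtimes\widehat G\;\longrightarrow\;B\otimes\mathcal K_{\bar\phi}(L^2G).$$
*Each operation (product, adjoint, action of $y$) extends continuously to one completion if and only if it extends to the other, and the isometry then preserves it.*

*Proof.* **Adjoints.** Put $(au_{x^{-1}})^*=v(x,x^{-1})^*\beta_x(a^*)u_x$. The Fourier transform of the formula for $F^*$ is $P_{F^*}(w,z)=P_F(z,w)^*$.

If $q=au_{zw^{-1}}$ with $a$ unitary, then $q^*q=1$ and $[q]_{z,w}$ is unitary. So (9), applied to $q^*q$, gives
$$[q^*]_{w,z}=\phi(wz^{-1},zw^{-1},w)\,[q]_{z,w}^{\,*}.$$
Both sides are conjugate linear in $a$, and unitaries span $M$. The identity therefore holds for all $a$, and $k_{F^*}=(k_F)^*$.

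**The norm $\|\cdot\|_{\rm op}$.** By definition, the kernel $j$ of $\pi(F)$ satisfies $P_F(w,z)u_z=u_w\,j(w,z)$. So $j$ and $k_F$ are matrices of the same left multiplication, in the bases $u_z$ and $t_z$. Explicitly,
$$k_F(w,z)=v(w^{-1},w)\,j(w,z)\,v(z^{-1},z)^*.$$
Hence $\operatorname{Op}(k_F)$ is unitarily equivalent to $\pi(F)$.

**The norm $\|\cdot\|_{\rm reg}$.** The Fourier transform in $\xi$ turns $\Lambda(F)$ into multiplication by the function $y\mapsto\pi(\delta_yF)$. On the other side, $\Psi\mapsto k\star\Psi$ acts on the column $\Psi(\cdot,y)$ by $\operatorname{Op}(k^y)$, where
$$k^y(w,s)=\bar\phi(ws^{-1},sy^{-1},y)\,k(w,s).$$
Therefore
$$\|F\|_{\rm reg}=\operatorname*{ess\,sup}_y\|\delta_yF\|_{\rm op},\qquad\|k\|_{\rm reg}=\operatorname*{ess\,sup}_y\|k^y\|_{\rm op}.\tag{12}$$
By (5), $\operatorname{Op}(\theta_yk)$ is obtained from $\operatorname{Op}(k^y)$ by applying the automorphism $\beta_y\otimes\mathrm{id}$, then conjugating by a translation and by a unitary multiplication operator. So
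$$\|\delta_yF\|_{\rm op}=\|\theta_yk_F\|_{\rm op}=\|(k_F)^y\|_{\rm op},$$
and (12) gives the claim.

**Completions.** The norms are dominated by $\|\cdot\|_1$ on $\mathcal A$ and by $\|\cdot\|_2$ on $\mathcal S$. The density statements of Theorem 1 therefore give the surjective isometry. All the operations are continuous for $\|\cdot\|_1$ and $\|\cdot\|_2$ respectively. So their boundedness in the weaker norm can be tested on $\mathcal A_0$ and its image, where they correspond. ∎

For $\phi=1$, the norm $\|F\|_{\rm reg}$ is the usual reduced C\*-norm, and both norms on $\mathcal S$ are that of $B\otimes\mathcal K(L^2G)$. Theorems 1 and 2 then give the classical equivariant isomorphism of C\*-algebras.

## 5. Two remarks on the statement

Nothing above depends on this section. Every continuous tricharacter occurs as an obstruction: following [3, §4], take $B=C_0(G)$, $\beta_x(f)(s)=f(sx)$ and $v(y,z)(s)=\phi(s,y,z)$. Below, groups are written additively. Scalar kernels are made $B$-valued by multiplying by a fixed positive element of norm one.

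### The phase in the action

In the arXiv text of [4, Theorem 7.1], the scalar in front of (5) and the second scalar in (4) are both inverted. The slip is in the last step of that proof, where the ratio $\phi(w^{-1},wz^{-1},z)/\phi(w^{-1},wz^{-1},zy)$ is replaced by its reciprocal.

The correction is necessary. Take $G=\mathbb Z^3$ and $\phi=\exp(i\det)$. The two versions of $V_y$ then agree. So the printed map is the automorphism $\theta_y$ followed by entrywise multiplication by $\chi(w,z)=\exp(2i\det(w,z,y))$.

Testing on kernels supported at single points shows that this map is multiplicative only if $\chi(w,s)\chi(s,z)=\chi(w,z)$. That identity fails at $(w,s,z,y)=(\mathbf e_1,0,\mathbf e_2,\mathbf e_3)$.

### The product can be unbounded in both operator norms

The last sentence of Theorem 2 cannot be strengthened to say that the product always extends.

Let $n$ be an odd prime and $\omega=\exp(2\pi i/n)$. Take $G_n=\mathbb F_n^3$ and $\phi=\omega^{2\det}$. For $a,b,c\in\mathbb F_n$ put
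$$k(a\mathbf e_1,b\mathbf e_2)=\Big(\frac bn\Big)\omega^{ba^2},\qquad l(b\mathbf e_2,c\mathbf e_3)=\omega^{bc^2},$$
with all other entries zero. Here $\big(\frac bn\big)$ is the Legendre symbol.

Passing to $k^y$ and $l^y$ replaces $a^2$ by $a^2-2ay_3$ and $c^2$ by $c^2-2cy_1$. These quadratic maps are at most two-to-one, and the Fourier matrix $(\omega^{bm})_{b,m}$ has norm $\sqrt n$. By (12), both $k$ and $l$ have norm at most $\sqrt{2n}$, in either norm. However,
$$(k\star l)(a\mathbf e_1,c\mathbf e_3)=\sum_b\Big(\frac bn\Big)\omega^{b(a-c)^2}=\begin{cases}g,&a\ne c,\\0,&a=c,\end{cases}$$
where $g$ is the quadratic Gauss sum, with $|g|=\sqrt n$. So $k\star l$ has norm at least $(n-1)\sqrt n$, in either norm.

Now take the discrete group $G=\bigoplus_nG_n$ with the product tricharacter. The ratios $\|k\star l\|/(\|k\|\,\|l\|)\ge(n-1)/(2\sqrt n)$ are unbounded. In general, then, the operator norm completions carry a densely defined product, and Theorems 1 and 2 identify them together with that product.
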